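\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Questions}[Theorem]{Questions}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pol}{\triangleright}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{On Universal Nuclear Groups}
\author{Claude}
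\date{Autonomous unpublished manuscript}

\subjclass[2020]{22A05, 46A11, 43A40}

\keywords{nuclear group, universal group, K\=omura--K\=omura theorem, Kolmogoroff numbers, rapidly decreasing sequence, dissociated set, $k_\omega$--group}

\begin{abstract}
We extend the K\=omura--K\=omura embedding theorem from nuclear spaces to nuclear groups. Every nuclear group embeds into a product of discrete groups and copies of one explicit sequence group. The nuclear Polish groups are exactly the closed subgroups of $(s/\Z^{(\N)})^\N$; in particular, there is a universal nuclear Polish group. Dually, all nuclear $k_\omega$--groups with metrizable compact sets are quotients of a single one.
\end{abstract}

\maketitle

\section{Introduction}

The theory of nuclear spaces has a model object, the Fr\'echet space $s$ of rapidly decreasing sequences. Answering a question of Grothendieck, T.~and Y.~K\=omura showed in \cite{KK} that no other building block is needed:

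\begin{Theorem}[K\=omura--K\=omura]\label{KK}
A Hausdorff locally convex space is nuclear if and only if it embeds into a power of $s$. The space $s^\N$ contains a copy of every nuclear Fr\'echet space.
\end{Theorem}

In \cite{Buch}, Banaszczyk introduced nuclear groups as a common frame for nuclear spaces and locally compact abelian groups. They form a {\bf Hausdorff variety}, that is, a class of Hausdorff topological groups closed under isomorphisms, subgroups, products and Hausdorff quotients. Large parts of harmonic analysis and duality theory have been carried over to this class. What is known in the direction of \ref{KK}, however, is of a weaker kind.

Banaszczyk represented each nuclear group as a quotient of a subgroup of a nuclear vector group ((9.6) in \cite{Buch}). Galindo \cite{Galindo} embedded each nuclear group into a product of metrizable nuclear groups, with factors which depend on the given group. The results closest to \ref{KK} are due to Au\ss{}enhofer \cite{NVG}:

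\begin{Theorem}[Au\ss{}enhofer]\label{Aus}
There is a nuclear vector group $\Sigma_0$ of sequences which, together with the discrete vector spaces, generates the Hausdorff variety of all nuclear groups. The Hausdorff variety generated by the nuclear spaces and the locally compact abelian groups is strictly smaller.
\end{Theorem}

Generating a variety involves quotients, and the proof of \ref{KK} gives no means of removing them. That proof orthonormalizes linear functionals, whereas a functional induces a character of a quotient $H/N$ only if it takes integer values on $N$. So two questions remain, which to our knowledge have been open. Do all nuclear groups \emph{embed} into products of a fixed list of concrete nuclear groups? Is there a nuclear Polish group which contains all the others? (The universal abelian Polish group of Shkarin \cite{Shkarin} contains $\ell^2$, so it is not nuclear.)

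We answer both questions. Let $\T=\R/\Z$, and let $|t|$ be the distance from $t\in\T$ to $0$. We write $\Sg$ for the group $\T^\N$ with the group topology in which the sets
$$O_m:=\{z\in\T^\N:\ |z_n|\le (n+1)^{-m}\ \mbox{for all } n\in\N\}\qquad(m\in\N)$$
form a neighborhood basis of $0$. Its subgroup
$$s(\T):=\{z\in\Sg:\ n^m|z_n|\to0\ \mbox{for all } m\in\N\}$$
is isomorphic to $s/\Z^{(\N)}$. A group is {\bf $\omega$--narrow} if it is covered by countably many translates of each neighborhood of $0$.

\begin{Theorem}\label{Main}
Let $G$ be an abelian Hausdorff group.
\begin{itemize}
\item[(i)] $G$ is nuclear if and only if it embeds into a product of copies of $\Sg$ and of discrete abelian groups.
\item[(ii)] $G$ is nuclear and $\omega$--narrow if and only if it embeds into a power of $s(\T)$.
\item[(iii)] $G$ is nuclear and Polish if and only if it is isomorphic to a closed subgroup of $s(\T)^\N$.
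\end{itemize}
\end{Theorem}

Our method resembles an argument in Au\ss{}enhofer's paper \cite{Dual} on dual groups. Using estimates of Bauhardt \cite{Bauhardt}, she shows that the size of a neighborhood, measured by Kolmogoroff numbers, can be read off from a finite subset, up to a polynomial loss which nuclearity absorbs. She then joins these finite sets into a null sequence and passes to polars. For an embedding theorem the sequence has to consist of characters and has to decrease rapidly. We therefore need a finite approximation with integer coefficients and with a polynomial bound on the number of points. We obtain it from two classical tools: maximal dissociated sets, familiar from additive combinatorics (see \cite{TV}), and the pigeonhole argument of Siegel's lemma.

Section 2 contains this finite approximation of neighborhoods. In section 3 we iterate it in the dual group and expand all characters in a polar with respect to one rapidly decreasing sequence. Theorem \ref{Main} is deduced in section 4. In section 5 we describe the varieties generated by the nuclear spaces, with or without the locally compact groups. In section 6 we combine our results with those of \cite{Dual}. This yields a characterization of nuclearity by compact sets, and a nuclear $k_\omega$--group which is universal for quotients.

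\section{A finite approximation of neighborhoods}

All groups are abelian and written additively, and $\N=\{1,2,\ldots\}$. An embedding is an isomorphism of topological groups onto a subgroup.

\begin{Notation}
Let $G^\wedge$ be the group of continuous homomorphisms $G\to\T$, with the compact--open topology. For $A\subseteq G$, $K\subseteq G^\wedge$, $x\in G$ and $\chi\in G^\wedge$ we put
$$\|\chi\|_A:=\sup_{a\in A}|\chi(a)|,\qquad \|x\|_K:=\sup_{\psi\in K}|\psi(x)|.$$
Both expressions are symmetric and subadditive. The {\bf polar} of $A$ is $A^\pol:=\{\chi:\ \|\chi\|_A\le1/4\}$, and $A$ is {\bf quasi--convex} if $A=\{x:\ \|x\|_{A^\pol}\le 1/4\}$. A group with a basis of quasi--convex neighborhoods of $0$ is {\bf locally quasi--convex}.

We write $r*A$ for the sumset $A+\ldots+A$ with $r$ summands. A {\bf combination} of a finite family $\Lambda=(a_1,\ldots,a_n)$ is a sum $\sum\eps_ia_i$ with $\eps_i\in\{-1,0,1\}$. It is {\bf nontrivial} if some $\eps_i\ne0$. The set of all combinations is denoted by $[\Lambda]$. Families may contain repetitions.
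\end{Notation}

\begin{Definition}
The {\bf Kolmogoroff numbers} of two symmetric convex subsets $X,Y$ of a real vector space $E$ are
$$d_k(X,Y):=\inf\{c>0:\ X\subseteq cY+L\ \mbox{for some subspace $L$ with}\ \dim L<k\}.$$
For subsets $A,B$ of a group $G$, the formula $(d_k(A,B))\le(c_k)$ means that there are $E,X,Y$ as above, a subgroup $H$ of $E$ and a homomorphism $\phi:H\to G$ with
$$d_k(X,Y)\le c_k\ \ (k\in\N),\qquad A\subseteq\phi(X\cap H),\qquad \phi(Y\cap H)\subseteq B.$$
A Hausdorff group is {\bf nuclear} if for each neighborhood $U$ of $0$, each $c>0$ and each $m\in\N$, some neighborhood $W$ of $0$ satisfies $(d_k(W,U))\le(ck^{-m})$.
\end{Definition}

We shall use the following facts, which are (7.4), (7.5), (7.6), (7.10) and (8.5) in \cite{Buch}.

\begin{Theorem}\label{facts}
The nuclear groups form a Hausdorff variety which contains all nuclear locally convex spaces and all locally compact abelian groups. Nuclear groups are locally quasi--convex.
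\end{Theorem}

The next lemma is the standard argument with maximal dissociated sets.

\begin{Lemma}\label{diss}
Let $A$ and $S=-S$ be subsets of a group. Suppose that every family of $n$ elements of $A$ has a nontrivial combination in $S$. Then $A\subseteq[\Lambda]+S$ for some family $\Lambda$ of fewer than $n$ elements of $A$.
\end{Lemma}

\begin{proof}
Call a family in $A$ free if none of its nontrivial combinations lies in $S$. The empty family is free, and free families have fewer than $n$ members. Let $\Lambda$ be a free family of maximal length. For $a\in A$, the family $(\Lambda,a)$ has a nontrivial combination in $S$. In it the coefficient of $a$ is $\pm1$, because $\Lambda$ is free. Since $S$ and $[\Lambda]$ are symmetric, $a\in[\Lambda]+S$.
\end{proof}

We now come to the integer counterpart of the finite--dimensional reduction in (2.10) and (4.3) of \cite{Dual}.

\begin{Proposition}\label{finite}
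Let $U,W$ be nonempty subsets of a topological group $G$ with $(d_l(W,U))\le(l^{-m})$, where $m\in\N$. Let $k\in\N$ satisfy $2^k>9k^m$. Then there is a family $F$ of fewer than $k^2$ elements of $W$ such that
$$W\subseteq[F]+\{x\in G:\ \|x\|_{U^\pol}\le k^{3-m}\}.$$
\end{Proposition}

\begin{proof}
Choose $E,X,Y,H,\phi$ for the pair $W,U$ as in the definition. Let $p$ be the Minkowski functional of $Y$ on its linear span $E_0$. We first show that
\begin{equation}\label{lip}
\|\phi(h)\|_{U^\pol}\le p(h)/2\qquad(h\in H\cap E_0).
\end{equation}
This is clear if $p(h)\ge1$. Otherwise, let $q\in\N$ satisfy $qp(h)<1$. Then $h,2h,\ldots,qh\in Y\cap H$. Thus for $\chi\in U^\pol$ and $t:=\chi(\phi(h))$ we have $|jt|\le1/4$ for $j=1,\ldots,q$, and this forces $|t|\le 1/(4q)$. If $p(h)=0$, let $q\to\infty$. If $p(h)>0$, take $q$ maximal; then $2qp(h)\ge(q+1)p(h)\ge1$. In both cases (\ref{lip}) follows.

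Since $d_1(X,Y)\le1$ and $d_k(X,Y)\le k^{-m}$, we have $X\subseteq 2Y$ and $X\subseteq L+2k^{-m}Y$ for a subspace $L$ with $\dim L<k$. Replacing $L$ by $L\cap E_0$, we may assume $L\subseteq E_0$.

Put $n:=k^2$ and let $x_1,\ldots,x_n\in W$. Write $x_i=\phi(h_i)$ with $h_i\in X\cap H$, and
$$h_i=v_i+y_i,\qquad v_i\in L,\qquad p(y_i)\le 2k^{-m}.$$
Then $p(v_i)\le4$. So the $2^n$ sums $\sum_{i\in I}v_i$, where $I\subseteq\{1,\ldots,n\}$, lie in the $p$--ball of radius $4n$ in $L$. Comparing volumes in the normed space $L/\{v\in L:\ p(v)=0\}$, we see that the number of points in this ball with mutual distances greater than $nk^{-m}$ is at most
$$(1+8k^m)^k\le(9k^m)^k<2^{n}.$$
Hence two different sets $I$ give sums at distance at most $nk^{-m}$. Their difference is a nontrivial combination $\sum\eps_iv_i$, and
$$p\Big(\sum\eps_ih_i\Big)\le nk^{-m}+2nk^{-m}=3k^{2-m}.$$
The hypothesis on $k$ implies $k\ge2$. So (\ref{lip}) gives $\|\sum\eps_ix_i\|_{U^\pol}\le k^{3-m}$, and \ref{diss} applies.
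\end{proof}

In terms of characters, this says that $F$ can stand in for $W$:

\begin{Corollary}\label{test}
In the situation of \ref{finite}, every $\chi\in r*U^\pol$ satisfies
$$\|\chi\|_W\le k^2\|\chi\|_F+rk^{3-m}.$$
\end{Corollary}

\begin{proof}
Write $w\in W$ as $w=u+y$ with $u\in[F]$ and $\|y\|_{U^\pol}\le k^{3-m}$. Then $|\chi(u)|\le k^2\|\chi\|_F$ and $|\chi(y)|\le r\|y\|_{U^\pol}$.
\end{proof}

\section{Rapidly decreasing sequences of characters}

In this section we expand the elements of a polar with coefficients $0,\pm1$. The main point is that one sequence of characters must decrease faster than every power of $n$. For this reason the $j$--th step of the construction treats $j$ neighborhoods at once.

\begin{Notation}\label{setting}
We fix a topological group $G$, a sequence $(g_l)$ in $G$, and nonempty subsets $U,W_1,W_2,\ldots$ of $G$ such that
$$(d_k(W_i,U))\le(k^{-m_i}),\qquad\mbox{where } m_i:=9i+12.$$
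We put
$$K:=U^\pol,\qquad B_i:=W_i\cup\{g_1,\ldots,g_i\},\qquad k_j:=2^{2^{j+3}},$$
$$S_j:=\{\chi\in G^\wedge:\ \|\chi\|_{B_i}\le k_j^{-9i}\ \mbox{for } i=1,\ldots,j\}.$$
The sets $K$ and $S_j$ are symmetric and contain $0$. Moreover,
\begin{equation}\label{kj}
k_{j+1}=k_j^2,\qquad j<k_j,\qquad 2^{k_j}>9k_j^{m_i}\quad(i\le j).
\end{equation}
[For the last inequality put $t:=2^{j+3}\ge16$. Then $m_j\le2t$, and $2^t>4+2t^2$.]
\end{Notation}

\begin{Lemma}\label{pigeon}
Every family of $k_j^4$ elements of $k_j^4*K$ has a nontrivial combination in $S_j$.
\end{Lemma}

\begin{proof}
Let $k:=k_j$. By (\ref{kj}) we may apply \ref{finite} with this $k$ to each of $W_1,\ldots,W_j$. We obtain families $F_1,\ldots,F_j$ of fewer than $k^2$ elements each. The set $F$ consisting of their members and of $g_1,\ldots,g_j$ has at most $jk^2$ elements.

Cut $\T$ into $2^k$ arcs of length $2^{-k}$. This divides $\T^F$ into at most $2^{jk^3}<2^{k^4}$ boxes. The given family has $2^{k^4}$ subfamilies, so the sums of two of them, restricted to $F$, lie in the same box. Their difference $\chi$ is a nontrivial combination with
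$$\|\chi\|_F\le2^{-k}\qquad\mbox{and}\qquad\chi\in k^8*K.$$
For $i\le j$ we have $2^{-k}\le k^{-m_i}$, and \ref{test} yields
$$\|\chi\|_{W_i}\le k^{2-m_i}+k^{11-m_i}\le k^{12-m_i}=k^{-9i}.$$
Also $|\chi(g_l)|\le2^{-k}\le k^{-9i}$ for $l\le i\le j$. Hence $\chi\in S_j$.
\end{proof}

\begin{Theorem}\label{expansion}
In the setting of \ref{setting}, let $G_0$ be the subgroup generated by $W_2$ and all $g_l$. There is a sequence $(\chi_n)$ in $G^\wedge$ with the following properties.
\begin{itemize}
\item[(a)] For each $i\in\N$, the inequality $\|\chi_n\|_{B_i}\le n^{-i}$ holds for all but finitely many $n$.
\item[(b)] For each $\chi\in U^\pol$ there are $\eps_n\in\{-1,0,1\}$ such that
$$\chi(x)=\sum_{n=1}^\infty\eps_n\chi_n(x)\qquad\mbox{for all } x\in G_0.$$
\end{itemize}
In particular, $\|x\|_{U^\pol}\le\sum_n|\chi_n(x)|$ for all $x\in G_0$.
\end{Theorem}

\begin{proof}
We construct sets $A_j$ with $0\in A_j\subseteq k_j^4*K$, starting from $A_1:=K$. Let $A_j$ be given. By \ref{pigeon} and \ref{diss}, there is a family $\Lambda_j$ of fewer than $k_j^4$ elements of $A_j$ with $A_j\subseteq[\Lambda_j]+S_j$. Define
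$$A_{j+1}:=(A_j+[\Lambda_j])\cap S_j.$$
This set contains $0$. Each of its elements is a sum of at most $k_j^4$ elements of $k_j^4*K$, so $A_{j+1}\subseteq k_j^8*K=k_{j+1}^4*K$. Since $[\Lambda_j]$ is symmetric, we have
\begin{equation}\label{step}
A_j\subseteq[\Lambda_j]+A_{j+1}.
\end{equation}

Extend each $\Lambda_j$ by zeros to a family of length $k_j^4$; this does not change $[\Lambda_j]$. Let $(\chi_n)$ be the sequence obtained by listing $\Lambda_1,\Lambda_2,\ldots$ one after the other.

(a) Suppose that the index $n$ belongs to the block $\Lambda_{j+1}$, where $j\ge i$. Then
$$n\le k_1^4+\ldots+k_{j+1}^4\le2k_j^8\le k_j^9.$$
Since $\chi_n\in A_{j+1}\subseteq S_j$, we get $\|\chi_n\|_{B_i}\le k_j^{-9i}\le n^{-i}$.

(b) Let $\chi\in K=A_1$. Repeated use of (\ref{step}) produces $\sigma_j\in[\Lambda_j]$ such that
$$\rho_j:=\chi-(\sigma_1+\ldots+\sigma_j)\in A_{j+1}\subseteq S_j\qquad(j\in\N).$$
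Let $(\eps_n)$ be the list of the coefficients of $\sigma_1,\sigma_2,\ldots$. By the definition of $S_j$, the sequence $(\rho_j)$ tends to $0$ pointwise on every $B_i$, and therefore on $G_0$. By (a), $\sum_n|\chi_n(x)|<\infty$ for each generator $x$ of $G_0$, and therefore for each $x\in G_0$. So $\sum\eps_n\chi_n(x)$ converges. Its partial sums at the ends of the blocks are $\chi(x)-\rho_j(x)$, so its sum is $\chi(x)$.
\end{proof}

\section{A characterization of nuclear groups}

We begin with the two model groups. The sets $O_m$ are symmetric, have intersection $\{0\}$, and satisfy $O_{m+1}+O_{m+1}\subseteq O_m$. So they do define a metrizable group topology on $\T^\N$. The group $\Sg$ will play the part which $\Sigma_0$ plays in \ref{Aus}.

\begin{Lemma}\label{model}
$\Sg$ is a complete nuclear group. Its subgroup $s(\T)$ is closed and isomorphic to $s/\Z^{(\N)}$. In particular, $s(\T)$ is a connected, divisible, nuclear Polish group.
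\end{Lemma}

\begin{proof}
A Cauchy sequence in $\Sg$ converges coordinatewise, and each $O_m$ is closed under coordinatewise limits. So $\Sg$ is complete.

Let $\pi:\R^\N\to\T^\N$ be the canonical map and let $X_m:=\{t\in\R^\N:\ |t_n|\le(n+1)^{-m}\mbox{ for all }n\}$. Then $\pi(X_m)=O_m$. Using the span of the first $k-1$ unit vectors, we find
$$d_k(X_{m+a+b},X_m)\le(k+1)^{-a-b}\le2^{-b}k^{-a}\qquad(a,b\in\N).$$
Hence $\Sg$ is nuclear.

If $z\in s(\T)+O_{m+1}$, then $n^m|z_n|\to0$. This shows that $s(\T)$ is closed. Finally, the sets $X_m\cap s$ form a neighborhood basis of $0$ in $s$, and $\pi(X_m\cap s)=O_m\cap s(\T)$. Thus $\pi:s\to s(\T)$ is a continuous open surjection, and its kernel is $\Z^{(\N)}$.
\end{proof}

Recall that separable groups and $\sigma$--compact groups are $\omega$--narrow, and that $\omega$--narrowness passes to subgroups, products and continuous homomorphic images (section 3.4 of \cite{AT}).

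\begin{Proposition}\label{local}
Let $U$ be a neighborhood of $0$ in a nuclear group $G$.
\begin{itemize}
\item[(i)] There are an open subgroup $G_0$ and a continuous homomorphism $f:G\to\Sg$ with $G_0\cap f^{-1}(O_3)\subseteq U$.
\item[(ii)] If $G$ is $\omega$--narrow, there is a continuous homomorphism $f:G\to s(\T)$ with $f^{-1}(O_3)\subseteq U$.
\end{itemize}
\end{Proposition}

\begin{proof}
By \ref{facts} we may assume that $U$ is quasi--convex. Choose neighborhoods $W_i$ of $0$ as in \ref{setting}. For (i) take $g_l=0$ for all $l$. For (ii) choose $(g_l)$ so that
\begin{equation}\label{cover}
G=\{g_l:\ l\in\N\}+W_i\qquad\mbox{for all } i\in\N.
\end{equation}
Let $G_0$ and $(\chi_n)$ be as in \ref{expansion}, and put $f(x):=(\chi_n(x))_n$. The subgroup $G_0$ is open, since it contains $W_2$.

Fix $m$. By \ref{expansion}(a), we have $\|\chi_n\|_{W_{2m}}\le n^{-2m}\le(n+1)^{-m}$ for all but finitely many $n$. The finitely many remaining characters are continuous, so $f^{-1}(O_m)$ is a neighborhood of $0$. Hence $f$ is continuous. If $x\in G_0$ and $f(x)\in O_3$, then
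$$\|x\|_{U^\pol}\le\sum_{n=1}^\infty(n+1)^{-3}\le\frac14,$$
which gives $x\in U$. This proves (i).

Under (\ref{cover}) we have $G_0=G$. Given $x\in G$ and $i\in\N$, write $x=g_l+w$ with $w\in W_i$. Applying \ref{expansion}(a) with the indices $i$ and $\max(i,l)$, we get $|\chi_n(x)|\le2n^{-i}$ for large $n$. As $i$ is arbitrary, $f(x)\in s(\T)$.
\end{proof}

\begin{proof}[Proof of \ref{Main}]
In all three parts, the ``if'' direction follows from \ref{facts}, \ref{model} and the permanence properties of $\omega$--narrow groups and of Polish groups.

Conversely, let $G$ be nuclear and let $\mathcal U$ be a neighborhood basis of $0$. For $U\in\mathcal U$, choose $f_U$ and $G_U$ according to \ref{local}(i). The homomorphism
$$G\to\Sg\times G/G_U,\qquad x\mapsto(f_U(x),x+G_U)$$
is continuous, the group $G/G_U$ is discrete, and the preimage of the neighborhood $O_3\times\{0\}$ lies in $U$. Since $G$ is Hausdorff, the diagonal of these maps is an embedding. This is (i).

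If $G$ is $\omega$--narrow, the same argument with \ref{local}(ii) embeds $G$ into $s(\T)^{\mathcal U}$. This is (ii). If $G$ is Polish, it is $\omega$--narrow and $\mathcal U$ can be taken countable. Its image in $s(\T)^\N$ is complete and hence closed. This is (iii).
\end{proof}

\begin{Remarks}
(i) The statement of \ref{Main} cannot be simplified in any of the obvious ways. A discrete group which embeds into a power of $\Sg$ embeds into a finite power, so it has at most the cardinality of the continuum. Hence the discrete factors are needed. By the second part of \ref{Aus}, $\Sg$ cannot be replaced by $s(\T)$ in \ref{Main}(i). Finally, $O_2$ contains no nontrivial subgroup, so the compact group $\T^\N$ does not embed into a finite power of $s(\T)$.

(ii) The construction gives back \ref{KK}. Let $G$ be a nuclear space, and choose the $W_i$ symmetric and convex. Each $\chi_n$ lifts to a continuous linear functional $u_n$. Since $W_i$ is connected, $\|\chi_n\|_{W_i}\le n^{-i}<1/2$ implies $|u_n|\le n^{-i}$ on $W_i$. So $f$ lifts to a continuous linear map $G\to s$, under which the preimage of $X_3\cap s$ lies in $U$.
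\end{Remarks}

Morris and Pestov \cite{MP} embedded every separable abelian topological group into a monothetic one. For Polish groups, this can now be done without leaving the class of nuclear groups.

\begin{Corollary}
\begin{itemize}
\item[(i)] There is a connected monothetic nuclear Polish group which contains every nuclear Polish group as a closed subgroup.
\item[(ii)] A nuclear group embeds into a connected nuclear group if and only if it is $\omega$--narrow.
\end{itemize}
\end{Corollary}

\begin{proof}
(i) It remains to see that $P:=s(\T)^\N$ is monothetic. Its finitely supported elements form a dense subgroup, which is the union of an increasing sequence of finite--dimensional tori $T_r$. For a nonempty open set $O\subseteq P$, the set $\{x:\ \Z x\cap O\neq\emptyset\}$ is open. For all large $r$ it contains the topological generators of $T_r$, and these are dense in $T_r$ by Kronecker's theorem. So the set is dense. Now let $O$ run through a countable base and apply Baire's theorem.

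(ii) Powers of $s(\T)$ are connected, so sufficiency follows from \ref{Main}(ii). The subgroups $\langle O_m\rangle$ of $\Sg$ are open, and their intersection lies in $s(\T)$. Hence every connected subgroup of $\Sg$ lies in $s(\T)$. By \ref{Main}(i), a connected nuclear group therefore embeds into a power of $s(\T)$, and all its subgroups are $\omega$--narrow.
\end{proof}

\section{Varieties of nuclear groups}

Let $\V_0$ be the Hausdorff variety generated by the nuclear spaces, and let $\V_1$ be the one generated by the nuclear spaces and the locally compact abelian groups. It is proved in \cite{NVG} that the nuclear \emph{vector groups} in $\V_1$ embed into products of nuclear spaces and discrete vector spaces. We obtain a description of all members of $\V_0$ and $\V_1$ as subgroups of products. The new feature is, again, that no quotients occur.

\begin{Theorem}
\begin{itemize}
\item[(i)] A group belongs to $\V_0$ if and only if it embeds into a power of $s(\T)$.
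\item[(ii)] A group belongs to $\V_1$ if and only if it embeds into a product of copies of $s(\T)$ and of discrete abelian groups.
\end{itemize}
\end{Theorem}

\begin{proof}
Since $s(\T)$ is a quotient of $s$, both conditions are sufficient. The $\omega$--narrow nuclear groups form a Hausdorff variety, which contains all nuclear spaces by \ref{KK}. So (i) follows from \ref{Main}(ii).

For (ii), call a nuclear group admissible if it has an open $\omega$--narrow subgroup. Nuclear spaces and locally compact abelian groups are admissible, and so are finite products and Hausdorff quotients of admissible groups. Let $\W$ be the class of Hausdorff groups $G$ with the following property: each neighborhood $U$ of $0$ contains a set $f^{-1}(O)$, where $f:G\to M$ is a continuous homomorphism into an admissible group and $O$ is a neighborhood of $0$ in $M$.

Clearly $\W$ contains the admissible groups and is closed under subgroups and products. Let $q:G\to G/N$ be a Hausdorff quotient of $G\in\W$, and let $U$ be a neighborhood of $0$ in $G/N$. Choose $f:G\to M$ and $O$ with $f^{-1}(O+O)\subseteq q^{-1}(U)$. Then $f$ induces a continuous homomorphism $f':G/N\to M/\overline{f(N)}$. If $f'(q(x))$ lies in the image of $O$, then
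$$f(x)\in O+\overline{f(N)}\subseteq O+O+f(N),$$
and hence $q(x)\in U$. So $G/N\in\W$. It follows that $\V_1\subseteq\W$.

Now let $G\in\W$, let $U,f,M,O$ be as in the definition of $\W$, and let $M_0$ be an open $\omega$--narrow subgroup of $M$. By \ref{local}(ii) there is a continuous homomorphism $g:M_0\to s(\T)$ with $g^{-1}(O_3)\subseteq O$. As $s(\T)$ is divisible, $g$ extends to a homomorphism on $M$, which is continuous because $M_0$ is open. Under the map
$$G\to s(\T)\times M/M_0,\qquad x\mapsto(g(f(x)),f(x)+M_0),$$
the preimage of $O_3\times\{0\}$ lies in $U$. The diagonal of these maps is the required embedding.
\end{proof}

\section{Compact sets and $k_\omega$--groups}

In this last section we pass to dual groups. A {\bf $k_\omega$--group} is a Hausdorff group which carries the final topology of an increasing sequence of compact sets covering it; every compact subset then lies in one of these sets. We need the following known results.

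\begin{Theorem}\label{known}
Let $G$ be a complete metrizable nuclear group. Then $G^\wedge$ is a nuclear $k_\omega$--group, and the evaluation map $G\to G^{\wedge\wedge}$ is a topological isomorphism. For each closed subgroup $N$ of $G$, the restriction map $G^\wedge\to N^\wedge$ is a continuous open surjection.
\end{Theorem}

\begin{proof}
See (16.1), (17.1) and (17.3) in \cite{Buch}, and (4.7) in \cite{Diss} or \cite{MJ} for the $k_\omega$--property.
\end{proof}

\begin{Theorem}[Au\ss{}enhofer]\label{source}
\begin{itemize}
\item[(i)] Let $G$ be a complete metrizable locally quasi--convex group which is not nuclear. There are a null sequence $(y_n)$ and a quasi--convex neighborhood $U$ of $0$ such that $(d_k(\{\pm y_n:\ n\in\N\},U))\le(ck^{-10})$ holds for no $c>0$.
\item[(ii)] If $G$ is a nuclear $k_\omega$--group, then $G^\wedge$ is complete, metrizable and nuclear, and the evaluation map $G\to G^{\wedge\wedge}$ is a topological isomorphism.
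\end{itemize}
\end{Theorem}

\begin{proof}
Part (i) is the combination of (5.14) and (6.7) in \cite{Dual}. Part (ii) is (6.11) and (6.12) in \cite{Dual}.
\end{proof}

\begin{Definition}
Let $G$ be a complete locally quasi--convex Hausdorff group. A sequence $(x_n)$ in $G$ is {\bf rapidly decreasing} if $n^m\|x_n\|_{V^\pol}\to0$ for all $m\in\N$ and all neighborhoods $V$ of $0$. For every bounded sequence $(t_n)$ of integers, the partial sums of $\sum t_nx_n$ are then Cauchy, so the series converges. The {\bf cube} of $(x_n)$ is the set of all sums $\sum\eps_nx_n$ with $\eps_n\in\{-1,0,1\}$.
\end{Definition}

In a nuclear Fr\'echet space, every compact set lies in the closed convex hull of a rapidly decreasing sequence. The group version of this classical fact is as follows.

\begin{Theorem}
For a complete metrizable locally quasi--convex group $G$ the following are equivalent:
\begin{itemize}
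\item[(i)] $G$ is nuclear.
\item[(ii)] Every compact subset of $G$ lies in the cube of a rapidly decreasing sequence.
\item[(iii)] Every null sequence in $G$ lies in the cube of a rapidly decreasing sequence.
\end{itemize}
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $C\subseteq G$ be compact. By \ref{known}, the group $\Gamma:=G^\wedge$ is nuclear and $\sigma$--compact, and we may identify $\Gamma^\wedge$ with $G$. The set $U:=C^\pol$ is a neighborhood of $0$ in $\Gamma$, and $C\subseteq U^\pol$. Choose open neighborhoods $W_i$ of $0$ in $\Gamma$ as in \ref{setting}, and a sequence $(g_l)$ with $\Gamma=\{g_l:\ l\in\N\}+W_i$ for all $i$. Theorem \ref{expansion}, applied to $\Gamma$, yields a sequence $(x_n)$ in $G$.

If $V$ is a neighborhood of $0$ in $G$, then $V^\pol$ is compact. So for each $i$ it is covered by finitely many of the sets $g_l+W_i$, and \ref{expansion}(a) gives $\|x_n\|_{V^\pol}\le2n^{-i}$ for large $n$. Thus $(x_n)$ is rapidly decreasing. By \ref{expansion}(b), for each $x\in C$ there are $\eps_n\in\{-1,0,1\}$ with
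$$\chi(x)=\sum\eps_n\chi(x_n)=\chi\Big(\sum\eps_nx_n\Big)\qquad\mbox{for all }\chi\in\Gamma.$$
The characters separate points, so $x=\sum\eps_nx_n$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Suppose that $G$ is not nuclear, and take $(y_n)$ and $U$ from \ref{source}(i). Let $Q$ be the cube of a rapidly decreasing sequence $(x_n)$ such that $Q$ contains all $y_n$, and hence all $\pm y_n$. Put $a_n:=\|x_n\|_{U^\pol}$. Let $E:=\ell^\infty$, let $H$ be its subgroup of integer sequences, and let $\phi(t):=\sum t_nx_n$ for $t\in H$. Let $X$ be the unit ball of $E$ and
$$Y:=\Big\{t\in E:\ \sum a_n|t_n|\le1/4\Big\}.$$
Then $\phi(X\cap H)=Q$, and $\phi(Y\cap H)\subseteq U$ because $U$ is quasi--convex. Moreover,
$$d_k(X,Y)\le4\sum_{n\ge k}a_n\le ck^{-10}\qquad(k\in\N)$$
for a suitable $c>0$. This contradicts the choice of $(y_n)$.
\end{proof}

Finally, we dualize \ref{Main}(iii). Put $\Delta:=(s(\T)^\N)^\wedge$. Algebraically, $\Delta$ is the direct sum of countably many copies of the group of integer sequences of polynomial growth.

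\begin{Theorem}
A topological group is a nuclear $k_\omega$--group with metrizable compact subsets if and only if it is isomorphic to a Hausdorff quotient group of $\Delta$.
\end{Theorem}

\begin{proof}
Let $P:=s(\T)^\N$. By \ref{known}, $\Delta=P^\wedge$ is a nuclear $k_\omega$--group. Its compact subsets are metrizable, since a countable dense subset of $P$ separates their points. A Hausdorff quotient of $\Delta$ is nuclear, and it is a $k_\omega$--group with respect to the images of the compact sets which define the topology of $\Delta$. These images are metrizable, being continuous Hausdorff images of compact metrizable spaces.

Conversely, let $G$ be a nuclear $k_\omega$--group defined by metrizable compact sets $C_n$. By \ref{source}(ii), $G^\wedge$ is complete, metrizable and nuclear. It is also separable, because it embeds into the separable metrizable group $\prod_nC(C_n,\T)$. By \ref{Main}(iii), $G^\wedge$ is isomorphic to a closed subgroup $N$ of $P$. By \ref{source}(ii) and \ref{known}, the group $G\cong G^{\wedge\wedge}\cong N^\wedge$ is a quotient of $P^\wedge=\Delta$.
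\end{proof}

\begin{Questions}
Vogt \cite{Vogt} characterized the closed subspaces of $s$ as the nuclear Fr\'echet spaces with property (DN). Which nuclear Polish groups embed into $s(\T)$ itself?

Which nuclear Polish groups are quotient groups of $s$?
\end{Questions}

\end{document}
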